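\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,eucal,latexsym}

\def\qed{\hfill $\square$ }
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cO{{\cal O}}
\def\cR{{\cal R}}
\def\cT{{\cal T}}
\def\cU{{\cal U}}
\def\cW{{\cal W}}
\def\cZ{{\cal Z}}
\def\fA{{\mathfrak A}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\im{{\rm Im}\,}

\begin{document}

\title{Local Nets with a Prescribed\\ Tensor $C^*$--Category of Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
Every finitely generated tensor $C^*$--category with conjugates and
irreducible unit is shown to be the complete category of localizable
sectors of a massive, Poincar\'e covariant local net in two dimensions,
localization referring to double cones above a fixed size. The tensor
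product comes from an asymptopia, the transportable localized endomorphisms
form the Drinfeld centre, and every braiding of the category comes from a
bi--asymptopia.
\end{abstract}

\section{Introduction}

In four space--time dimensions one knows which superselection structures
can occur. The localizable sectors with finite statistics form a symmetric
tensor $C^*$--category with conjugates \cite{DHR}, such a category is the
dual of a compact group \cite{DR}, and every compact group is realized by
some net of observables \cite{DP}.

In two dimensions the symmetry gives way to a braiding \cite{FRS}, and the
corresponding existence problem has remained open. Most of the effort has
gone into its conformal version, cf.\ \cite{GR}, where progress is made one
family of categories at a time; the centre of the Haagerup category has only
just been reached \cite{Hu,Ar}. General constructions are available if one
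drops part of the physical requirements. Tensor $C^*$--categories act on
single factors \cite{GJS,BHP}, and fusion categories and their centres appear
in lattice systems \cite{Jo,BK,FLPS}. To our knowledge no construction
starting from a general category has produced a net which is at once local,
Poincar\'e covariant and of positive energy.

For massive theories the question has to be put with some care. Haag duality
and the split property for wedges together exclude localizable sectors
\cite{Mu1}, so one should allow duality to fail. The intertwiners then need
not be observables. Buchholz, Doplicher, Morchio, Roberts and Strocchi
\cite{BDMRS} showed that a tensor product can still be defined by an
{\it asymptopia}, a coherent way of moving charges to infinity, and a
braiding by a suitable pair of such, a {\it bi--asymptopia}. The examples
they give have Abelian charges, cf.\ also \cite{Sa}, and the related models
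of \cite{Mu2} are fixed points under groups.

We show here that this scheme realizes every finitely generated category.
Let $\cC$ be any finitely generated tensor $C^*$--category with conjugates and
irreducible unit. It may have infinitely many irreducible objects, and it need
be neither braided nor amenable. We construct a Poincar\'e covariant local net
with a unique vacuum, a mass gap and the Bisognano--Wichmann property
(Theorem 7). Its localizable sectors correspond exactly to the irreducible
objects of $\cC$ (Theorem 8), and the asymptopia moving charges to the right
reproduces the tensor structure of $\cC$ (Theorem 9). The localized
endomorphisms that can be transported by observables form the Drinfeld centre
of $\cC$ (Theorem 11). Finally, each braiding of $\cC$ is induced by a
bi--asymptopia (Theorem 12). In particular every unitary braided fusion
category, modular or not, is the category of sectors of a relativistic net.

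One limitation should be stated at the outset. There is a finite length
$\ell$, and it is for double cones larger than $\ell$ that we prove the vacuum
to be cyclic and the charges to be localizable. We make no claim about smaller
regions, and hence none about scaling limits or the conformal problem.

The construction follows the programme of Schroer \cite{Sch} and Lechner
\cite{BL,Le,LS}, where fields localized in wedges are built from a factorizing
$S$--matrix and local observables are obtained from modular nuclearity
\cite{BDL}. In Section 2 we set up such fields inside the category, combining
the Fock space of \cite{GJS,BHP} with an $S$--matrix of Temperley--Lieb type
which exists in every $\cC$. The central result, proved in Section 3, is that
the resulting Fock object $F$ is isomorphic to its own tensor square, in such a
way that charged fields on the far left act on the first factor and those on
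the far right on the second. Sections 4 and 5 deduce the net, its sectors and
their statistics from this isomorphism.

\section{Charged Fields in Wedges}

Throughout, $\cC$ is a strict tensor $C^*$--category with conjugates,
subobjects, direct sums and irreducible unit $\iota$, cf.\ \cite{LRo}. We write
$(a,b)$ for the arrows from $a$ to $b$, $ab$ for the tensor product of objects
and $\times$ for that of arrows; composition is denoted by juxtaposition.
Let $I\ni\iota$ represent the classes of irreducible objects. For $c\in I$ we
fix a standard solution $R_c\in(\iota,c\bar c)$,
$\bar R_c\in(\iota,\bar cc)$ of the conjugate equations and put
$d_c\doteq R_c^*R_c^{}$.

That $\cC$ is {\it finitely generated} means that for some object $Y$ every
irreducible is contained in a power of $X\doteq Y\oplus\bar Y$. Adding the two
halves of a standard solution for $Y$ gives a standard solution
$r\in(\iota,XX)$,
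$$(r^*\times 1_X)(1_X\times r)=1_X,\qquad \delta\doteq r^*r=d(X).$$
After adding copies of $\iota$ to $Y$ we may suppose that $\iota$ is contained
in $X$ and that $\delta>2$.

We adjoin to $\cC$ the infinite direct sums $G=\bigoplus_{c\in I}K_c\otimes c$
with separable multiplicity spaces $K_c\cong(c,G)$. An arrow from $G$ to $G'$
is a bounded family of operators $(c,G)\to(c,G')$ or, equivalently, a bounded
family of operators $(\iota,Ga)\to(\iota,G'a)$ natural in $a\in\cC$. The tensor
product extends to these objects and is normal in each variable. Small letters
always denote objects of $\cC$ itself.

To define the $S$--matrix, write $\delta=q+q^{-1}$ with $q=e^{-\pi\beta}$,
$\beta>0$, and set
$$\Pi(w)\doteq\prod_{k\geq1}\frac{1-q^{4k}w}{1-q^{4k-2}w},\qquad
h(\theta)\doteq-e^{i\beta\theta}\,
\frac{\Pi(e^{2i\beta\theta})}{\Pi(e^{-2i\beta\theta})},$$
$$S(\theta)\doteq h(\theta)\,1_{XX}+h(i\pi-\theta)\,rr^*\ \in(XX,XX).$$
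This is the Temperley--Lieb solution of the Yang--Baxter equation \cite{Ba} in
its periodic regime. For Hilbert spaces it goes back to \cite{HST}; for the use
of such solutions in fusion categories see \cite{CCK,BCLPV}.

The function $S$ is holomorphic for $-\pi<\im\theta<2\pi$ and has a real
period, so it is bounded on closed substrips. From
$\Pi(w)\Pi(q^2w)=(1-q^2w)^{-1}$ we get, with $w=e^{2i\beta\theta}$,
$$k(\theta)\doteq\frac{h(i\pi-\theta)}{h(\theta)}=\frac{q(1-w)}{w-q^2},
\qquad 1+\delta k(\theta)=\frac{1-q^2w}{w-q^2}.$$
The eigenvalues of $S$ are $h$ and $h(1+\delta k)$, hence
$S(\theta)^*=S(\theta)^{-1}=S(-\theta)$ for real $\theta$. Let $S_j$ denote
$S$ acting on the factors $j,j+1$ of a power of $X$. The Yang--Baxter equation
$$S_1(\theta)S_2(\theta+\theta')S_1(\theta')=
S_2(\theta')S_1(\theta+\theta')S_2(\theta)$$
reduces to the identity
$k(\theta+\theta')(1-k(\theta)k(\theta'))=k(\theta)+k(\theta')+
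\delta k(\theta)k(\theta')$, which follows from the formula for $k$. The
definition of $S$ also gives the crossing relation
\begin{equation}\label{cross}
(r^*\times1_X)(1_X\times S(\theta))=(1_X\times r^*)(S(i\pi-\theta)\times1_X).
\end{equation}

By unitarity and the Yang--Baxter equation, the arrows
$$(D_j\Psi)(\theta)\doteq S_j(\theta_{j+1}-\theta_j)\,
\Psi(\dots,\theta_{j+1},\theta_j,\dots)$$
generate a unitary representation of the permutation group on the object
$L^2(\RR^n)\otimes X^n$. Let $P_n$ be its mean and $F_n$ the range of $P_n$.
The {\it Fock object} is $F\doteq\bigoplus_{n\ge0}F_n$, and
$\Omega\in\cH\doteq(\iota,F)$ is the inclusion of $F_0=\iota$. Fix a mass $m>0$.
The Poincar\'e group is represented by unitaries $U$ in $(F,F)$: boosts shift
all $\theta_j$ simultaneously, and the translation by $x$ multiplies by
$\prod_j\exp im(x^0\cosh\theta_j-x^1\sinh\theta_j)$. We write $H$ for the
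energy and $\Delta$ for the positive operator such that $\Delta^{1/2}$
continues all $\theta_j$ to $\theta_j+i\pi$.

For $f\in L^2(\RR)$ define $\phi_\pm(f)\in(XF_n,F_{n\pm1})$ by
$$\phi_+(f)\Psi\doteq\sqrt{n+1}\,P_{n+1}(f\otimes\Psi),\qquad
\phi_-(f)\Psi\doteq\sqrt n\int\! d\alpha\,f(\alpha)\,
(r^*\times1)\Psi(\alpha,\,\cdot\,).$$
Thus the extra factor $X$ either becomes a new first particle or is contracted
with the first particle. Using the last particle instead we get
$\phi'_\pm(g)\in(F_nX,F_{n\pm1})$. For $f$ in the Hardy space $H^2$ of the strip
$0<\im\theta<\pi$ and $g$ in that of the strip $-\pi<\im\theta<0$, put
$$\phi(f)\doteq\phi_+(f)+\phi_-(f(\cdot+i\pi)),\qquad
\phi'(g)\doteq\phi'_+(g)+\phi'_-(g(\cdot-i\pi)).$$
These are unbounded arrows $XF\to F$ and $FX\to F$, of norm $O(\sqrt{n+1})$ on
$n$ particles. We say that $v\in(aF,bF)$ and $v'\in(Fc,Fd)$ {\it commute} if
$$(v\times1_d)(1_a\times v')=(1_b\times v')(v\times1_c).$$

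\noindent
{\bf Lemma 1} {\sl $\phi(f)$ and $\phi'(g)$ commute on vectors of finite
particle number.}\smallskip

\noindent
{\bf Proof.} The two creation parts commute, and so do the two annihilation
parts. Number the factors of $XX^nX$ from $0$ to $n+1$. In the commutator of
$\phi_-$ with $\phi'_+$ insert
$(n+1)P_{n+1}=\sum_{j=1}^{n+1}D_j\cdots D_n\,(P_n\otimes1)$. All terms cancel
except $j=1$, which is multiplication by
$$\int\! d\alpha\,f(\alpha+i\pi)g(\alpha)\;r^*_{0,1}\,
S_1(\theta_1-\alpha)\cdots S_n(\theta_n-\alpha).$$
In the same way the commutator of $\phi_+$ with $\phi'_-$ is multiplication by
$$-\int\! d\alpha\,f(\alpha)g(\alpha-i\pi)\;r^*_{n,n+1}\,
S_{n-1}(\alpha-\theta_n)\cdots S_0(\alpha-\theta_1).$$
The last integrand is of Hardy class $H^1$ for $0<\im\alpha<\pi$. Shifting the
contour by $i\pi$ and applying (\ref{cross}) $n$ times, we see that the two
contributions cancel. \qed\smallskip

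For $a,b\in I$ and $t\in(a,bX)$ let
$\phi(f,t)\doteq(1_b\times\phi(f))(t\times1_F)$, an unbounded arrow $aF\to bF$.
Its formal adjoint is $\phi(f^*,t^\dagger)$, where
$f^*(\theta)\doteq\overline{f(\bar\theta+i\pi)}$ and
$t^\dagger\doteq(t^*\times1_X)(1_b\times r)$. Put $Z\doteq\bigoplus_{a\in I}a$.
The Hermitian fields $\phi(f,t)+\phi(f^*,t^\dagger)$ on $ZF$ have all vectors of
finite particle number as entire vectors. Let $\cL\subset(ZF,ZF)$ be the von
Neumann algebra generated by their exponentials and by the projections
$1_a\times1_F$. Its matrix entries form spaces $\cL(a,b)\subset(aF,bF)$, and we
extend this notation to all objects of $\cC$ by taking direct sums. The fields
$\phi'$ likewise define $\cR\subset(F\bar Z,F\bar Z)$ and
$\cR(a,b)\subset(Fa,Fb)$. By Lemma 1, $\cL$ and $\cR$ commute. We write
$$M\doteq\cL(\iota,\iota),\qquad N\doteq\cR(\iota,\iota),\qquad
\Omega_a\doteq(1_a\times\Omega\times1_{\bar a})R_a\in(\iota,aF\bar a).$$

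The next two lemmas also hold with left and right interchanged and $\Delta$
replaced by $\Delta^{-1}$. The computation of the modular group adapts that
in \cite{BL}. We shall twice use Takesaki's theorem \cite{Ta} in the following
form: a von Neumann subalgebra which is invariant under the modular group of a
cyclic and separating vector, and for which that vector is still cyclic, is the
whole algebra.\smallskip

\noindent
{\bf Lemma 2} {\sl (a) An arrow of $(aF,bF)$ lies in $\cL(a,b)$ if and only if
it commutes with $\cR$; in particular
$1_c\times\cL(a,b)\subset\cL(ca,cb)$. The space $\cL(a,b)$ acts faithfully on
$(\iota,aF)$ and yields all operators $(\iota,aF)\to(\iota,bF)$ intertwining $N$.

\noindent
(b) $M$ is a type III factor on $\cH$ with $\Omega$ cyclic and separating and
modular operator $\Delta$. For non--zero $a,b$ the space $\cL(a,b)$ contains
a unitary.

\noindent
(c) $\|\Delta^{1/4}v\Omega_a\|\leq(d_ad_b)^{1/4}\|v\|$ for $a,b\in I$ and
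$v\in\cL(a,b)$.}\smallskip

\noindent
{\bf Proof.} Both $(ZF,ZF)$ and $(F\bar Z,F\bar Z)$ act faithfully on
$\cK\doteq(\iota,ZF\bar Z)$. Choose $w_a>0$ such that
$\hat\Omega\doteq\sum w_a\Omega_a$ lies in $\cK$. The spaces $(a,bX^n)$ are
spanned by products of $n$ arrows of the form $t\times 1$, with $t$ as above.
Induction on the particle number therefore shows that $\hat\Omega$ is cyclic for
$\cL$, and likewise for $\cR$.

The Tomita operator $\mathsf S$ of $(\cL,\hat\Omega)$ extends the closure
$\mathsf S_1$ of the map
$$w_a\,\phi(f,t)\Omega_a\longmapsto w_b\,\phi(f^*,t^\dagger)\Omega_b$$
on the one--particle space $\cK_1$. As $r$ is standard, $t\mapsto t^\dagger$ is
isometric for the norms defined by the standard traces. Hence
$|\mathsf S_1|^2$ is the restriction to $\cK_1$ of the operator $\hat\Delta$
which equals $(w_b/w_a)^2\Delta$ on $(\iota,bF\bar a)$. The vectors created from
$\hat\Omega$ by the right fields span a core for $\mathsf S_1^*$. They lie in
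the domain of $\mathsf S^*$, which maps them into $\cK_1$. Thus
$\mathsf S_1\subset\mathsf S$ and $\mathsf S_1^*\subset\mathsf S^*$, so $\cK_1$
reduces $\mathsf S$ and $|\mathsf S|^2=\hat\Delta$ there.

If $B$ is a Hermitian field, the self--adjoint operators
$|\mathsf S|^{2is}B|\mathsf S|^{-2is}$ and $\hat\Delta^{is}B\hat\Delta^{-is}$,
$s\in\RR$, are affiliated with $\cL$ and agree on $\hat\Omega$, hence on
$\cR\hat\Omega$. The second is again a Hermitian field. It has $\cR\hat\Omega$
as a core, since polynomials in the right fields applied to $\hat\Omega$ are
limits, in its graph norm, of difference quotients of exponentials. So the two
operators coincide. The projections $1_a\times 1_F$ are fixed by both groups, as
they act on $\hat\Omega$ like projections of $\cR$. Therefore
$|\mathsf S|^2=\hat\Delta$. This gives (c), because
$\|\Delta^{1/2}v\Omega_a\|=\|v^*\Omega_b\|$. Since $\hat\Delta^{is}$ normalizes
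$\cR$, it also gives $\cL'=\cR$ on $\cK$.

The only boost invariant vectors in $(\iota,aF\bar a)$ are the multiples of
$\Omega_a$. So a central element of $\cL$ is a scalar on each $aF$, and the
scalars agree because it commutes with the fields and $X$ generates $\cC$. For
the same reason the modular group of $M\neq\CC$ is ergodic, whence the factor
$\cL$ is of type III. This proves (b). The first part of (a) follows from
$\cR'=\cL$, and the second on reducing by the projection of $\cR$ onto
$(\iota,ZF)$. \qed\smallskip

Let $\cW_r\doteq\{x:x^1>|x^0|\}$ and $\cW_\ell\doteq-\cW_r$, and write
$x\preceq y$ if $y-x\in\overline{\cW_r}$. We denote by $\cL_x,\cR_x,M_x,N_x$ the
transforms of our algebras under $U(x)$. For $x\preceq0$ the one--particle
multiplier of $U(x)$ is bounded in the strip $0<\im\theta<\pi$. Hence $\cL_x$
increases with $x$, and similarly $\cR_x$ decreases. They are the charged fields
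of the wedges $\cW_\ell+x$ and $\cW_r+x$. On the domain of $\Delta^{1/2}$ we have
\begin{equation}\label{damp}
\Delta^{1/4}U(0,-s)=e^{-sH}\Delta^{1/4},\qquad s\geq0.
\end{equation}

\noindent
{\bf Lemma 3} {\sl (a) $\bigcap_x\cL_x(a,b)=(a,b)\times1_F$, and
$\bigcup_xM_x$ is weakly dense in $(F,F)$.

\noindent
(b) If $c\in I$, $c\neq\iota$, no non--zero operator $\cH\to(\iota,cF)$
intertwines both $M$ and $N$.}\smallskip

\noindent
{\bf Proof.} (a) Let $a,b\in I$ and let $v$ lie in the intersection. By
(\ref{damp}) and Lemma 2(c), $\Delta^{1/4}v\Omega_a=e^{-sH}\xi_s$ for all $s$,
with $\xi_s$ bounded. So $v\Omega_a$ has particle number zero and equals
$(t\times 1)\Omega_a$ for some $t\in(a,b)$, whence $v=t\times1_F$. By the right
hand versions of this statement and of Lemma 2(a), the commutant of
$\bigcup_x M_x$ on $\bigoplus_{c\in I}(\iota,Fc)$ consists of the operators that
are scalar on each summand. This proves the density.

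(b) The intertwiners in question are the $v\in\cL(\iota,c)$ with
$vB=(1_c\times B)v$, $B\in M$. Given a unitary $\psi\in\cL(c,\iota)$, they
correspond to the intertwiners from the identity to the endomorphism
$\psi(1_c\times\,\cdot\,)\psi^*$ of the factor $M$. This endomorphism has a
conjugate, provided by $\bar c$, $R_c$ and $\bar R_c$, so they form a finite
dimensional space \cite{LRo}. The vectors $v\Omega$ then form a finite
dimensional boost invariant subspace of $(\iota,cF)$, where the boosts have
continuous spectrum. Hence $v=0$. \qed

\section{Splitting the Fock Object}

So far nothing guarantees that two opposite, overlapping wedges have any
observables in common. For this we need bounds on the maps
$A\mapsto e^{-sH}\Delta^{1/4}A\Omega$, $A\in\cL(\iota,c)$, which can be summed
over all charges $c$. In this section $C$ denotes constants depending only on
$\delta$ and $m$, whose value may change from line to line.

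The first step is to continue the wave functions analytically. As in
\cite{Le,AL} we cross one particle at a time, enlarge the domain by permutations
and then interpolate. The contraction terms treated there will be removed by a
suitable multiplier.

For a vector valued $u\in L^2(\RR^n)$ and $\lambda\in\RR^n$, let $\|u\|_\lambda$
be the $L^2$--norm of $e^{-\lambda\cdot t}\hat u(t)$. When finite, it is the norm
of the continuation $u(\cdot+i\lambda)$. By H\"older's inequality
$\log\|u\|_\lambda$ is convex in $\lambda$. By the Paley--Wiener theorem for a
strip, multiplication by a matrix function which is holomorphic and bounded by
$K$ near $\RR^n+i[0,1]\lambda$ commutes with the continuation and increases
$\|u\|_\lambda$ at most by the factor $K$.\smallskip

\noindent
{\bf Lemma 4} {\sl Let $c\in I$, $A\in\cL(\iota,c)$, $\|A\|\leq1$, and let $u$ be
the $n$--particle component of $e^{-H}\Delta^{1/4}A\Omega$, $n\geq 1$. Then
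$\|u\|_\lambda\leq C^n$ if $|\lambda_j|\leq1/(8n)$ for all $j$.}\smallskip

\noindent
{\bf Proof.} Let $\Psi$ be the $n$--particle component of $A\Omega$. It takes
values in $(\iota,cX^n)$; we may assume this space to be non--zero, so that
$d_c\leq\delta^n$. For $G=g_1\otimes\dots\otimes g_n$ and $0\leq k\leq n$
consider the arrow
$$\sqrt{k!\,(n-k)!}\;(\bar g_1\otimes\dots\otimes\bar g_k)^*P_k\,A\,
P_{n-k}(g_n\otimes\dots\otimes g_{k+1})\ \in(X^{n-k},cX^k).$$
Tensor it on the right with $1_{X^{n-k}}$ and compose with $n-k$ nested copies of
$r$. The result $T_k(G)\in(\iota,cX^n)$ defines a tempered distribution $T_k$,
and
\begin{equation}\label{Tk}
\|T_k(G)\|\leq\sqrt{n!}\;\delta^{n/2}\prod_j\|g_j\|_2,\qquad
T_n(G)=\sqrt{n!}\int G\,\Psi .
\end{equation}

Suppose the $g_j$ are Gaussians and take the matrix element of the equation
$A\phi'(g)=(1_c\times\phi'(g))(A\times1_X)$, $g\doteq g_{k+1}(\cdot+i\pi)$,
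between $n-k-1$ and $k$ particles. The term $\phi'_-A$ gives $T_{k+1}(G)$. The
term $A\phi'_+$ gives $T_k(G^+)$, where $G^+$ is $G$ with $\theta_{k+1}$ shifted
by $i\pi$. In the two remaining terms, write the projection next to $\phi'_\pm$ as
a sum over permutations. Then $\phi'_+A$ becomes a sum of tempered distributions
applied to the restrictions of $G^+$ to the hyperplanes $\theta_{k+1}=\theta_j$,
$j\leq k$. Similarly $A\phi'_-$ involves only the restrictions of $G$ to
$\theta_{k+1}=\theta_j$, $j>k+1$. The resulting identity extends to
superpositions of Gaussians for which $G$ and $G^+$ converge in Schwartz space.

Now put
$$\gamma(\theta)\doteq e^{-\sum\theta_j^2},\qquad
J(\theta)\doteq\prod_{j<l}\frac{\theta_l-\theta_j-i\pi}
{\theta_l-\theta_j-5i\pi},\qquad
G_t(\theta)\doteq e^{-it\cdot\theta}\gamma(\theta)^2J(\theta).$$
As $|J|\leq1$ when all $|\im\theta_j|\leq\pi+1$, we have
$$G_t(\theta)=\int\! d\tau\,b(\tau)\,\gamma(\theta)e^{i(\tau-t)\cdot\theta},
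\qquad|b(\tau)|\leq C^ne^{-(\pi+1)\sum|\tau_j|}.$$
Let $e_k\in\RR^n$ have its first $k$ entries $0$ and the others $\pi$. Since $J$
vanishes when $\theta_l-\theta_j=i\pi$, $j<l$, all the above restrictions vanish
for $G=G_t(\cdot+ie_{k+1})$. So $T_k(G_t(\cdot+ie_k))$ is independent of $k$,
and (\ref{Tk}) yields
$$\|\widehat{\gamma^2J\Psi}(t)\|\leq C^n\exp\min_k\,t\cdot e_k .$$

Take $\lambda_j=\lambda_0+(j-\frac{n+1}{2})/n$ with $1\leq\lambda_0\leq\pi-1$.
This $\lambda$ is a convex combination of $e_0,\dots,e_n$ with all weights at
least $1/(2\pi n)$. Since $t\cdot(e_{k-1}-e_k)=\pi t_k$, it follows that
$t\cdot\lambda-\min_kt\cdot e_k\geq\sum|t_j|/(4n)$. Hence
$\|\gamma^2J\Psi\|_\lambda\leq(Cn)^n$. Near $\RR^n+i[0,1]\lambda$ each factor of
$J^{-1}$ and each $S(\theta_l-\theta_j)$ is bounded by $C$. Dividing by $J$ and
using the invariance of $\Psi$ under the $D_j$ we get
\begin{equation}\label{crude}
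\|\gamma^2\Psi\|_\lambda\leq e^{Cn^2}
\end{equation}
for these $\lambda$ and all their permutations, hence on the convex hull.

That hull contains every $(\lambda_0+\mu_j)_j$ with $\sum\mu_j=0$ and
$|\mu_j|\leq1/4$. Indeed any $k$ of the $\mu_j$ sum to at most
$\min(k,n-k)/4\leq k(n-k)/(2n)$, so $\mu$ is majorized by
$((j-\frac{n+1}{2})/n)_j$. Thus (\ref{crude}) holds when all
$|\lambda_j-\pi/2|\leq1/8$. Now $u$ is obtained from the continuation of
$\gamma^2\Psi$ to $\im\theta_j=\pi/2$ on multiplying by
$\prod_j\exp(2(\theta_j+i\pi/2)^2-m\cosh\theta_j)$, which is bounded by $C^n$ for
$|\im\theta_j|\leq1/4$. So $\|u\|_\lambda\leq e^{Cn^2}$ for $|\lambda_j|\leq1/8$,
whilst $\|u\|_0\leq\delta^{n/4}$ by Lemma 2(c). The lemma follows from
$\|u\|_{\lambda/n}\leq\|u\|_0^{1-1/n}\|u\|_\lambda^{1/n}$. \qed\smallskip

A tube of width $1/n$ leads by itself to nuclear norms of order $n^n$. In
\cite{AL} this factor is removed by passing to antisymmetric functions, which
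requires a further hypothesis on $S$. We remove it by counting cubes in rapidity
space only up to permutations.\smallskip

\noindent
{\bf Lemma 5} {\sl There is an $\ell_0$ such that for $s>\ell_0$ one can find
normal functionals $\varphi_{c,i}$ on $\cL(\iota,c)$ and vectors
$\xi_{c,i}\in(\iota,cF)$ with
$$e^{-sH}\Delta^{1/4}A\Omega=\sum_i\varphi_{c,i}(A)\,\xi_{c,i},\quad
A\in\cL(\iota,c),\qquad
\sum_{c\in I}\sum_id_c\,\|\varphi_{c,i}\|\,\|\xi_{c,i}\|<\infty.$$}

\noindent
{\bf Proof.} Let $u$ be as in Lemma 4 and $\eta\doteq1/(8n)$. For $k\in\ZZ^n$ let
$Q_k\subset\RR^n$ be the cube of side $\eta$ and $B_k\subset\CC^n$ the open
polydisc of radius $\eta$, both centred at $\eta k$. Let $\nu_k$ be the number of
distinct permutations of $k$. A point lies in at most $2^n$ polydiscs, so
$\sum_k\int_{B_k}\|u\|^2\leq C^n\eta^n$.

As $S$ is unitary on the real axis, $\|S(\zeta)\|\leq e^{C|\im\zeta|}$ for
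$|\im\zeta|\leq1$. A product of at most $n^2$ factors $S(\theta_l-\theta_j)$ is
thus bounded by $C^n$ on the polydiscs. So the $\nu_k$ integrals belonging to the
permutations of $k$ agree up to factors $C^n$, and
$\int_{B_k}\|u\|^2\leq C^n\eta^n/\nu_k$. Expand
$u=\sum_\alpha u_{k,\alpha}\,p_{k,\alpha}$ on $B_k$ in the monomials
$p_{k,\alpha}(\theta)\doteq(\theta/\eta-k)^\alpha$. Their orthogonality gives
$$\|u_{k,\alpha}\|\leq C^n\,\eta^{-n/2}\,\nu_k^{-1/2}\prod_j(\alpha_j+1)^{1/2}.$$
The $u_{k,\alpha}\in(\iota,cX^n)$ depend normally on $A$, since $A\mapsto u$ is
weakly continuous into $L^2(\RR^n)$ and bounded into the holomorphic
$L^2$--functions on $B_k$.

The restriction of $u$ to the union of the permuted cubes of $Q_k$ is
$\nu_kP_n(1_{Q_k}u)$. Hence the $n$--particle component of
$e^{-sH}\Delta^{1/4}A\Omega$ is
$$\sum_{k_1\leq\dots\leq k_n}\ \sum_\alpha\ \nu_k\,e^{-(s-1)H}
P_n\big(1_{Q_k}p_{k,\alpha}\,u_{k,\alpha}\big).$$
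On functions supported in $Q_k$ the projection $P_n$ has norm at most
$\nu_k^{-1/2}$, and $\|1_{Q_k}p_{k,\alpha}\|_2\leq\eta^{n/2}2^{-|\alpha|}$. Thus
the powers of $\nu_k$ and of $\eta$ cancel, and the sum over $\alpha$ contributes
$C^n$. For $s\geq2$ the exponential is bounded on these cubes by
$e^{-(s-2)mn}\prod_jy_{k_j}$, where $y_l$ is the maximum of $e^{-m\cosh\theta}$
for $|\theta-\eta l|\leq\eta/2$. Here $y_l\leq1$ and $\sum_ly_l\leq Cn$, so
$$\sum_{k_1\leq\dots\leq k_n}\prod_jy_{k_j}\leq2^n\prod_l(1-y_l/2)^{-1}
\leq2^ne^{\sum y_l}\leq C^n.$$
Expanding $u_{k,\alpha}$ in an orthonormal basis, we have decomposed the
$n$--particle component into maps of rank one with total norm at most
$\dim(\iota,cX^n)\,(Ce^{-sm})^n$. It remains to note that
$\sum_cd_c\dim(\iota,cX^n)=\delta^n$ and to take $s$ large. \qed\smallskip

We denote by $\cO_{x,y}$ the double cone $(\cW_r+x)\cap(\cW_\ell+y)$,
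$y-x\in\cW_r$, and call the Minkowski length of $y-x$ its {\it size}. The usual
consequence of nuclearity \cite{BDL} is that $M_x$ and $N_y$ generate a tensor
product. We need the stronger statement that includes the charged
fields.\smallskip

\noindent
{\bf Theorem 6} {\sl If $\cO_{x,y}$ has size greater than $\ell_0$, there is a
unitary $W\in(F,FF)$ such that
\begin{align*}
(1_b\times W)\,v&=(v\times1_F)(1_a\times W),\qquad v\in\cL_x(a,b),\\
(W\times1_b)\,v'&=(1_F\times v')(W\times1_a),\qquad v'\in\cR_y(a,b).
\end{align*}}

\noindent
{\bf Proof.} By covariance we take $y=0$, $x=(0,-s)$. Let $G$ be $F$ or $FF$, the
fields acting on $FF$ as $v\times1_F$ and $1_F\times v'$. For
$v\in\cL_x(a,\iota)$, $v'\in\cR_y(b,\iota)$ and $t\in(c',acb)$, $c,c'\in I$,
define an operator from $(c,G)$ to $(c',G)$ by
$$[v,t,v']\,\xi\doteq v\,(1_a\times v')(1_a\times\xi\times1_b)\,t .$$
As left and right fields commute,
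$$[v_1,t_1,v_1']\,[v,t,v']=
[v_1(1\times v),\,(1\times t\times1)t_1,\,v_1'(v'\times1)].$$
By Frobenius reciprocity the adjoint of a bracket is a multiple of the bracket
formed with the transposes of $v^*$, $t^*$ and $v'^*$, by a formula not involving
$G$. So the brackets span a $^*$--algebra, represented on
$\bigoplus_{c\in I}(c,G)$ for either choice of $G$. It is a variant of the
Longo--Rehren algebra \cite{LRe}. A unitary intertwining the two representations
respects the summands, so it is an arrow $W\in(F,FF)$. The vectors
$(1_a\times\xi\times1_b)t$ being total in $(c',aGb)$, it satisfies the required
equations for fields with target $\iota$, and then for all fields by Lemma 2(b).
Thus it suffices to prove the two representations equivalent.

The vectors $v(1_a\times\Omega)$ are dense in $(a,F)$, $a\in I$, and the same is
true on the right. Hence $\Omega$ and $\Omega\times\Omega$ are cyclic in the
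respective representations. Let $\cG$ be the von Neumann algebra generated in the
case $G=FF$. We shall show that $\cG$ is a type III factor and that the state
given by $\Omega$ is normal on it. This is enough, since all non--zero normal
representations of a type III factor on separable spaces are equivalent.

We have $M_x\times N_y\subset\cG$ and $N_x\times M_y\subset\cG'$. In
$(\iota,FF)\cong\bigoplus_c(c,F)\otimes(\bar c,F)$ the summand $\cH\otimes\cH$ is
irreducible under these algebras and, by Lemma 3(b), disjoint from the others. A
central element of $\cG$ is therefore a scalar on $\cH\otimes\cH$, and so a
scalar. Next, a bracket with $c=c'=\iota$ is a sum of brackets $[v,R_e,v']$,
$e\in I$, and those with $e\neq\iota$ map $\cH\otimes\cH$ into its orthogonal
complement. Compression to $\cH\otimes\cH$ thus defines a normal conditional
expectation of $\cG$ onto its subfactor $M_x\bar\otimes N_y$. A semifinite algebra
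has no normal expectation onto a type III factor \cite{To}, so $\cG$ is of type
III.

Now let $v\in\cL_x(c,\iota)$ and $v'\in\cR_y(\bar c,\iota)$, and write
$v^*=U(x)AU(x)^*$. By (\ref{damp}),
$$\langle\Omega,[v,R_c,v']\,\Omega\rangle=\langle v^*\Omega,v'\Omega_c\rangle=
\langle e^{-sH}\Delta^{1/4}A\Omega,\,\Delta^{-1/4}v'\Omega_c\rangle .$$
By Lemmas 5 and 2(c) this is a sum $\sum_i\varphi_i(v)\varphi'_i(v')$ of products
of normal functionals, and the numbers
$d_c^{1/2}\|\varphi_i\|\,\|\varphi'_i\|$ are summable over $i$ and $c$. So we need
only find, for given normal $\varphi,\varphi'$, a normal functional on $\cG$ of
norm at most $4d_c^{1/2}\|\varphi\|\|\varphi'\|$, supported on $(\iota,FF)$, whose
value on $[v,R_e,v']$ is $\varphi(v)\varphi'(v')$ for $e=c$ and zero otherwise.

By Lemma 2(a), $\varphi$ and $\varphi'$ are absolutely convergent sums of vector
functionals, with a loss of at most a factor $2$ in norm. It is thus enough to
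treat
$$\varphi(v)=\langle\xi_1,v(1_c\times\xi)R_c\rangle,\qquad
\varphi'(v')=\langle\xi_1',v'(\xi'\times1_{\bar c})R_c\rangle,$$
where $\xi_1,\xi_1'\in\cH$ are unit vectors and $\xi\in(\bar c,F)$,
$\xi'\in(c,F)$ have norm $d_c^{-1/2}$. For $v\in\cL_x(e,\iota)$ the arrow
$\xi_1^*v(1_e\times\xi)\in(e\bar c,\iota)$ vanishes unless $e=c$, when it is
$d_c^{-1}\varphi(v)R_c^*$. The same applies on the right. The conjugate equations
then give
$$d_c\,\langle\xi_1\times\xi_1',\,[v,R_e,v']\,(\xi\times\xi')\bar R_c\rangle=
\delta_{e,c}\,\varphi(v)\varphi'(v'),$$
and $d_c\|(\xi\times\xi')\bar R_c\|=d_c^{1/2}$, as required. \qed

\section{Local Observables and their Sectors}

We define the observables of a double cone to be the arrows commuting with all
charged fields in its spacelike complement,
$$\fA(\cO_{x,y})\doteq N_x\cap M_y\subset(F,F).$$
This is an isotonous, local and Poincar\'e covariant net of von Neumann algebras.
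Let $\cA$ be the $C^*$--algebra it generates and $\cA(\cO')$ that generated by the
double cones spacelike to $\cO$. Each object $a$ of $\cC$ gives a covariant
representation
$$\pi_a(A)\doteq1_a\times A\quad\text{on}\quad(\iota,aF).$$
Its energy--momentum spectrum lies in $\{0\}\cup\{p:p^2\geq m^2,\,p^0>0\}$. The
vacuum representation $\pi_\iota$ is faithful on the factors $M_y$, and hence on
$\cA$, and $\Omega$ is its only translation invariant vector up to scalars. It is
essential that the intersection defining $\fA$ is taken in $(F,F)$. Taken on $\cH$
it would give the dual net $\fA^d$.

Let $W$ be as in Theorem 6 and define, for $B\in(F,F)$,
$$\kappa(B)\doteq W^*(1_F\times B)W,\qquad
\chi(B)\doteq(\Omega^*\times1_F)\,WBW^*\,(\Omega\times1_F).$$
Then $\kappa$ is a normal endomorphism of $(F,F)$ fixing $N_y$ pointwise. Checking
commutation with the charged fields and using Lemma 2(a), we find that its range
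lies in $N_x$ and that
$$\kappa(M_{y'})\subset\fA(\cO_{x,y'}),\qquad\chi(M_{y'})\subset M_{y'},\qquad
y'\succeq y.$$
For the same reason the projection $E\doteq W^*(\Omega\Omega^*\times1_F)W$ lies in
$M_y$. It satisfies $EBE=E\,\kappa\chi(B)$. Choose an isometry $V_0\in M_y$ with
range projection $E$ and put $\Theta(B)\doteq\kappa\chi(V_0^{}BV_0^*)$. Then
$\Theta$ is a normal map of $(F,F)$ into $N_x$, and
\begin{equation}\label{theta}
B=V_0^*\,\Theta(B)\,V_0^{},\qquad\Theta(M_{y'})\subset\fA(\cO_{x,y'}),\quad
y'\succeq y .
\end{equation}
Both the abundance of local observables and the absence of further sectors follow
from this formula. We call a double cone {\it large} if its size exceeds
$\ell\doteq2\ell_0$.\smallskip

\noindent
{\bf Theorem 7} {\sl If $\cO$ is large, the translates of $\fA(\cO)$ generate
$(F,F)$ as a von Neumann algebra, and $\Omega$ is cyclic for $\fA(\cO)$ in $\cH$.
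The local algebras in $\cW_\ell+x$ and $\cW_r+x$ generate $M_x$ and $N_x$,
respectively. In particular the net satisfies wedge duality on $\cH$ and the
modular groups of the wedges are the boosts.}\smallskip

\noindent
{\bf Proof.} By covariance take $\cO=\cO_{x_0,x_2}$, where $x_j\doteq(0,js)$ and
$s>\ell_0$. Equation (\ref{theta}) for the pair $x_{j-1},x_j$ shows that
$$M_{x_{j+1}}=M_{x_j}\vee\fA(\cO_{x_{j-1},x_{j+1}}).$$
Apply the map $\kappa$ belonging to the pair $x_0,x_1$. It maps $M_{x_2}$ into
$\fA(\cO)$ and fixes the local algebra on the right hand side when $j\geq2$. By
induction all $\kappa(M_{x_j})$ lie in the algebra generated by the translates of
$\fA(\cO)$. By Lemma 3(a) so does $\kappa((F,F))\supset N_{x_1}$. Being translation
invariant, that algebra contains every $N_x$ and so equals $(F,F)$.

The Reeh--Schlieder argument, applied to a slightly smaller large double cone, now
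shows that $\Omega$ is cyclic. The local algebras in $\cW_\ell$ thus generate a
boost invariant subalgebra of $M$ with $\Omega$ cyclic. It is $M$ by Takesaki's
theorem, and the same applies to $N$. The last assertion is contained in
Lemma 2. \qed\smallskip

We turn to the selection criterion of \cite{DHR}. A representation of $\cA$ will be
called {\it normal on wedges} if its restriction to the local observables of any
wedge extends normally to the corresponding algebra $M_x$ or $N_x$. When $\cC$ is
trivial, the next theorem is a variant of M\"uger's result \cite{Mu1}.\smallskip

\noindent
{\bf Theorem 8} {\sl The representations $\pi_c$, $c\in I$, are irreducible and
pairwise inequivalent. For a representation $\pi$ of $\cA$ on a non--zero separable
Hilbert space the following are equivalent:

\noindent
(i) $\pi$ and $\pi_\iota$ are unitarily equivalent on $\cA(\cO')$ for every large
$\cO$;

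\noindent
(ii) $\pi$ is normal on wedges;

\noindent
(iii) $\pi$ is a direct sum of representations $\pi_c$, $c\in I$.}\smallskip

\noindent
{\bf Proof.} The spaces $(\iota,cF)$ are non--zero by Lemma 2(b), and $\cA$ is
weakly dense in $(F,F)\cong\bigoplus_c{\cal B}((\iota,cF))$. This gives the first
statement. Each wedge lies in the spacelike complement of a large double cone, so
(i) implies (ii).

Assume (ii). The normal extensions of $\pi$ to the algebras $M_{y'}$ are mutually
compatible, and we denote them by $\pi$ again. If $A$ is local, (\ref{theta}) is an
identity in some $M_{y'}$, whence
$$\pi(A)=\pi(V_0)^*\,\pi(\Theta(A))\,\pi(V_0).$$
But $\Theta(A)$ is a local observable in $\cW_r+x$, so in the middle factor $\pi$
may be replaced by its normal extension to $N_x$. The right hand side is then a
normal function of $A\in(F,F)$. So $\pi$ extends to a normal representation of
$(F,F)$, which is (iii).

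Finally, $W$ identifies $(\iota,cF)$ with $(\iota,cFF)$, where $M_x$ and $N_y$ act
through a normal representation of the type III factor $M_x\bar\otimes N_y$.
Countable direct sums of these representations are all equivalent, so (iii) implies
(i). \qed\smallskip

It remains to compose the sectors. Let $\cT$ be the category whose objects are the
representations of $\cA$ on $\cH$ that satisfy (i), are finite direct sums of
irreducibles and coincide with $\pi_\iota$ on some $\cA(\cO')$. Its arrows are all
intertwiners on $\cH$. They lie in the dual net and in general not in $\cA$. This is
the situation of \cite[Sects.\ 2 and 4]{BDMRS}. The asymptopia $\cU^r$ assigns to
$\rho$ the sequences of unitaries $U_k\in(\rho,\rho_k)$ such that the localization
regions of the $\rho_k$ eventually lie in any given right wedge. One extends $\rho$
to the intertwiners by $\hat\rho(B)\doteq\lim_kU_k^*BU_k^{}$ and defines the tensor
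products of objects and arrows to be $\hat\rho\sigma$ and $T\hat\rho(T')$. Left
wedges give a second asymptopia $\cU^\ell$. Here and below we disregard zero
objects.\smallskip

\noindent
{\bf Theorem 9} {\sl With the tensor structure defined by $\cU^r$, the category
$\cT$ is equivalent to $\cC$ as a tensor $C^*$--category. With that defined by
$\cU^\ell$ it is equivalent to $\cC$ with the order of the tensor product
reversed.}\smallskip

\noindent
{\bf Proof.} We identify the $M_y$ with their images on $\cH$. Let $\rho$ be
localized in $\cO_{x,y}$. By Theorem 8 there is a unitary intertwining some $\pi_a$
with $\rho$, and every $a$ occurs in this way. The unitary intertwines $N_y$, so by
Lemma 2(a) it is given by a unitary $\psi_\rho\in\cL_y(a,\iota)$. If $\rho_k$ is
localized to the right of $y'$, then
$$U_k^*BU_k^{}=\psi_\rho^{}(1_a\times B)\psi_\rho^*$$
for the local observables $B$ of $\cW_\ell+y'$ and hence for all $B\in M_{y'}$. So
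the limit $\hat\rho$ exists on $\bigcup M_{y'}$, which contains $\cA$ and the arrows
of $\cT$, and is given by this formula. An intertwiner between objects localized to
the right of $y'$ commutes with $M_{y'}$; this is the asymptotic Abelianness
required in \cite{BDMRS}.

If $\sigma$ corresponds to $b$, the arrows from $\rho$ to $\sigma$ are the
$\psi_\sigma^{}(t\times1_F)\psi_\rho^*$, $t\in(a,b)$, by Theorem 8. The
representation $\hat\rho\sigma$ is again localized and is given by the unitary
$\psi_\rho(1_a\times\psi_\sigma)\in(abF,F)$. With these unitaries,
$T\hat\rho(T')$ corresponds to $t\times t'$ when $T,T'$ correspond to $t,t'$. This
is the asserted equivalence. For $\cU^\ell$ we realize $\pi_a$ on $(\iota,Fa)$ and
get unitaries $\psi'_\rho\in\cR_x(a,\iota)$. The product is then given by
$\psi'_\rho(\psi'_\sigma\times1_a)\in(Fba,F)$. \qed

\section{Braiding and the Centre}

A braiding requires more than Theorem 9 provides, since the fusion rules of $\cC$
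need not even be commutative. We therefore ask which charges are created by
endomorphisms of $\cA$ and transported by unitaries of $\cA$. Within $\cA$, duality
does hold.\smallskip

\noindent
{\bf Lemma 10} {\sl An element of $\cA$ commuting with $\cA(\cO')$ lies in
$\fA(\cO)$.}\smallskip

\noindent
{\bf Proof.} Let $\cO=\cO_{x,y}$. Such an $A$ commutes with $M_x$ by Theorem 7. If
$v\in\cL_x(a,\iota)$ and $\psi\in\cL_{x'}(a,\iota)$ is unitary, $x'\preceq x$, then
$v\psi^*\in M_x$, so
$$\|Av-v(1_a\times A)\|\leq\|v\|\,\|A\psi-\psi(1_a\times A)\|.$$
The right hand side tends to zero as $x'$ tends to left infinity, $A$ being a norm
limit of local observables. Thus $A$ commutes with $\cL_x$ and lies in $N_x$.
Similarly it lies in $M_y$. \qed\smallskip

Let $\cD$ be the following category. Its objects are the endomorphisms $\rho$ of
$\cA$ which are localized in a double cone, can be transported to every large double
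cone by unitaries of $\cA$, and for which $\pi_\iota\rho$ is a finite direct sum of
irreducibles. Its arrows are the intertwiners in $\cA$. By Lemma 10 these are local,
so statistics operators $\varepsilon(\rho,\sigma)$ are defined as in \cite{DHR,FRS}.
They are determined by naturality and by the condition that
$\varepsilon(\rho,\sigma)=1$ when $\rho$ is localized to the right of $\sigma$.

Recall that an object of the Drinfeld centre $\cZ(\cC)$ is an object $z$ of $\cC$
together with unitaries $e(a)\in(za,az)$, natural in $a$, such that
$$e(ab)=(1_a\times e(b))(e(a)\times1_b).$$
The arrows are the $t\in(z,z')$ with $e'(a)(t\times1_a)=(1_a\times t)e(a)$. The
product $zz'$ carries the unitaries $(e(a)\times1_{z'})(1_z\times e'(a))$, and the
braiding is $e(z')$. The next theorem is a relativistic counterpart of a result of
C.\ Jones on fusion spin chains \cite{Jo}; for the appearance of the quantum double
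of a group in massive theories see \cite{Mu2}.\smallskip

\noindent
{\bf Theorem 11} {\sl $\cD$ is equivalent to $\cZ(\cC)$ as a braided tensor
$C^*$--category.}\smallskip

\noindent
{\bf Proof.} Given $(z,e)$ and $v\in(aF,bF)$, put
$$v^e\doteq(e(b)\times1_F)(1_z\times v)(e(a)^*\times1_F)\ \in(azF,bzF).$$
We say that a unitary $V\in(zF,F)$ is {\it adapted} to $\cO=\cO_{x,y}$ if
\begin{equation}\label{adapt}
(1_b\times V)\,v^e=v\,(1_a\times V),\qquad
(V\times1_b)(1_z\times v')=v'\,(V\times1_a)
\end{equation}
for $v\in\cL_x(a,b)$ and $v'\in\cR_y(a,b)$. It is then adapted to every larger double
cone. The unitaries $e(a)$ extend to infinite direct sums, and naturality gives
$(1_b\times e(F))v^e=(v\times1_z)(1_a\times e(F))$. So if $\cO$ is large, $W$ is as in
Theorem 6 and $\psi\in\cL_y(z,\iota)$ is unitary, then
$$V\doteq W^*\,(1_F\times\psi)\,(e(F)\times1_F)\,(1_z\times W)$$
is adapted to $\cO$.

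For adapted $V$ let $\rho_V(A)\doteq V(1_z\times A)V^*$. By (\ref{adapt}), $\rho_V$
acts trivially on $\cA(\cO')$ and maps $\fA(\cO_1)$ into itself for
$\cO_1\supset\cO$. If $V$ and $V'$ belong to the same $(z,e)$ and are both adapted to
$\cO_1$, then $V'V^*\in\fA(\cO_1)$. As $\pi_\iota\rho_V\cong\pi_z$, we see that
$\rho_V$ is an object of $\cD$. Moreover
$$\rho_V\rho_{V'}=\rho_{V(1_z\times V')},$$
and $V(1_z\times V')$ is adapted for the product of $(z,e)$ and $(z',e')$ if $V$ and
$V'$ are adapted for the factors.

We next determine the arrows. Let $V,V'$ be adapted to $\cO$ and let $T\in\cA$
intertwine $\rho_V$ and $\rho_{V'}$. By Lemma 10, $T\in\fA(\cO)$, so
$T_0\doteq V'^*TV\in(zF,z'F)$ commutes with $\cR_y$. It also commutes with $\cA$ and
hence with $(F,F)$. Every element of any $\cR_{y'}(a,b)$ is a product of an element of
$(F,F)$ and two unitaries from $\cR_y$. Thus $T_0$ commutes with all $\cR_{y'}$, and
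$T_0=t\times1_F$, $t\in(z,z')$, by Lemmas 2(a) and 3(a). By (\ref{adapt}), the
operator $V'(t\times1_F)V^*$ commutes with $\cL_x$ exactly when $t$ is an arrow of
$\cZ(\cC)$; for the necessity take $v$ to be a unitary in $\cL_x(a,\iota)$. It always
commutes with $\cR_y$. We thus have a full and faithful tensor $^*$--functor from
$\cZ(\cC)$ to $\cD$.

If $V'$ is adapted to a double cone to the left of $\cO$, then
$V'\in\cL_x(z',\iota)$. Taking $v=V'$ in (\ref{adapt}) gives
$$V(1_z\times V')=V'(1_{z'}\times V)(e(z')\times1_F).$$
So $e(z')$ is mapped to $1$ in this configuration, and the functor preserves the
braiding.

It remains to show that any object $\rho$ of $\cD$, localized in $\cO_{x,y}$ say, is
some $\rho_V$. For $v\in\cL_{x'}(a,b)$ put
$$\rho^\cL(v)\doteq(1_b\times u^*)\,v\,(1_a\times u),$$
where $u\in\cA$ transports $\rho$ to the right of $x'$. By Lemma 10 this is
independent of $u$. It extends $\rho$, is normal on each $\cL_{x'}$ and is the
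identity on $\cL_x$. Transporting to the left we define $\rho^\cR$ on the
$\cR_{y'}$. If $\cO_{x',y'}$ is large, a single $u$ serves for both, so
$\rho^\cL(\cL_{x'})$ and $\rho^\cR(\cR_{y'})$ commute.

By Theorem 8 there is a unitary $V_1$ intertwining some $\pi_z$ with
$\pi_\iota\rho$. By normality it intertwines $1_z\times B$ and $\rho^\cR(B)$ for $B$
in any $N_{y'}$. Hence the unitaries
$$\rho^\cR(\psi')^*\,V_1\,(1_z\times\psi'):\ (\iota,zFa)\to(\iota,Fa)$$
do not depend on the choice of the unitary $\psi'\in\cR_y(a,\iota)$, and they
intertwine $1_z\times v'$ and $\rho^\cR(v')$ for all right fields $v'$. In particular
they are natural in $a$. So they define a unitary $V\in(zF,F)$ with the same
intertwining property.

For $v\in\cL_{x'}(a,b)$ consider
$\tilde v\doteq(1_b\times V^*)\rho^\cL(v)(1_a\times V)$. It commutes with $\cR_{y'}$
whenever $\cO_{x',y'}$ is large, and then lies in $\cL_{y'}(az,bz)$. We have
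$\tilde B=1_z\times B$ for local $B$, hence for $B\in M_{x'}$. Consequently
$\tilde\psi^*(1_z\times\psi)$ is independent of $x'$ and of the unitary
$\psi\in\cL_{x'}(a,\iota)$. It thus lies in every $\cL_{y'}(za,az)$, and by Lemma 3(a)
equals $e(a)\times1_F$ for a unitary $e(a)\in(za,az)$. Writing $v$ as a product of an
element of $M_{x'}$ and two such unitaries, we get $\tilde v=v^e$ for all $v$. For
$v=t\times1_F$ this is the naturality of $e$. For $v=1_a\times\psi$, with
$\psi\in\cL_{x'}(b,\iota)$ unitary, we have $\tilde v=1_a\times\tilde\psi$ and obtain
the formula for $e(ab)$. So $(z,e)$ is in $\cZ(\cC)$, $V$ is adapted to $\cO_{x,y}$
and $\rho=\rho_V$. \qed\smallskip

Suppose now that $\cC$ has a unitary braiding $\epsilon$. Then
$z\mapsto(z,\epsilon(z,\cdot\,))$ embeds $\cC$ in its centre as a {\it full} braided
subcategory. Let $\Gamma_\epsilon$ be the semigroup of all $\rho_V$ belonging to these
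objects. Every $\pi_z$ is equivalent to some $\pi_\iota\rho$,
$\rho\in\Gamma_\epsilon$. The intertwiners on $\cH$ between two such representations
correspond to $(z,z')$ by Theorem 8, and by Theorem 11 they all lie in $\cA$.

Restrict $\cU^r$ and $\cU^\ell$ to transporters within $\Gamma_\epsilon$. Both
implement $\rho$ asymptotically on $\cA$, and they are stable under subsequences and
tensor products. An arrow transported far to the right and one transported far to the
left lie, by Lemma 10, in spacelike separated local algebras, so their two tensor
products coincide. These are the conditions defining a bi--asymptopia in
\cite[Sect.\ 3]{BDMRS}. The braiding associated with it there is
$\lim_k(U_k'^*\times U_k^*)(U_k^{}\times U'_k)$, where $U_k$ moves $\rho$ to the right
and $U'_k$ moves $\sigma$ to the left. This is the statistics operator
$\varepsilon(\rho,\sigma)$. We have therefore proved\smallskip

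\noindent
{\bf Theorem 12} {\sl Let $\epsilon$ be any unitary braiding of $\cC$. Then
$\Gamma_\epsilon$ is a semigroup of localized endomorphisms of $\cA$ which represents
every sector of Theorem 8 and has all its intertwiners in $\cA$. The pair
$(\cU^r,\cU^\ell)$ is a bi--asymptopia for $\Gamma_\epsilon$, and the braided tensor
$C^*$--category it defines is equivalent to $(\cC,\epsilon)$.}\smallskip

We end with some special cases. Theorem 12 applies to every unitary modular tensor
category, whatever its Witt class. Theorems 9 and 11 apply to every unitary fusion
category, for instance those of the Haagerup and extended Haagerup subfactors, and to
the representation category of every compact matrix quantum group. The last case is a
two--dimensional analogue, at the level of sectors, of the theorem of \cite{DP}.

The net does not depend on $\epsilon$. For the category of $\ZZ$--graded Hilbert
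spaces a single net thus carries a circle of braidings on the same sectors, as in the
model of \cite{Sa}. For Hilbert spaces graded by a free group on two generators the
sectors are labelled by the elements of the group, and $\cU^r$ and $\cU^\ell$ multiply
them in opposite orders. As all non--trivial conjugacy classes are infinite, the
objects of $\cZ(\cC)$ are supported at the identity, and no charged sector is reached
by an object of $\cD$. Here the sectors can be composed by an asymptopia although none
of them, apart from the vacuum, is created by a localized endomorphism transportable
within $\cA$.

\end{document}
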